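# Convergence of the quantum bootstrap for short-range central potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bootstrap lower bounds on the ground-state energy converge for the Yukawa and Gaussian potentials, at every coupling that supports a bound state. The potential enters only as a symbol obeying a linear differential equation. That equation does not fix its strength, but a single boundary anomaly does. We then prove that no finite basis gives a negative upper bound on the energy, even with ground-state positivity imposed. Finally, we show that normalizing the state at the origin, rather than by its norm, gives upper bounds that converge. These results answer two questions raised by Lawrence and McPeak.

## 1 Introduction

Expectation values in a stationary quantum state are related linearly by commutation relations and by $\langle[H,O]\rangle=0$. The inequalities $\langle O^\dagger O\rangle\ge0$ confine them to a convex set, and in a ground state one also has $\langle O^\dagger[H,O]\rangle\ge0$ [1]. The quantum-mechanical bootstrap [2, 3], which has a precursor in the moment method of [4], optimizes an observable subject to finitely many of these constraints. The resulting bound is rigorous, but it need not become sharp as the basis grows.

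Lawrence and McPeak [5] applied the method to central potentials, including the boundary terms, or anomalies, of [6]. Their numerical lower bounds are accurate to about one part in $10^6$ for the Yukawa potential and about $1\%$ for the Gaussian. For neither did they find a non-trivial upper bound. They asked whether the lower bounds converge, and whether any basis of their type gives an upper bound.

The convergence theorems we know of do not apply here. The general theory of [7] requires bounded operators, and [8] describes difficulties that arise without them. Zhou and Keren [9] recently proved convergence of the fixed-energy bootstrap for a class of confining polynomial potentials. The weaker stationary bootstrap, which is the one used in [5], can admit unphysical points at finite level [10].

For non-algebraic potentials there is a further obstruction. Morita, Piensuk and Soni [11] showed that the usual constraints cannot distinguish $e^x$ from a constant multiple of it, and that the bootstrap can then miss the spectrum. Their remedies supply extra information, such as Taylor inequalities. The same ambiguity is present in the algebra used in [5], where it affects the coupling itself.

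This paper settles both questions of [5], for both potentials, and repairs the failure of the upper bound.

1. The lower bounds converge to the ground-state energy $E_0$. Bases linear in momentum and a single anomaly suffice. Neither eigenstate constraints nor Taylor inequalities are needed.
2. Every finite program has feasible points with energy arbitrarily close to $0$. No basis gives a non-trivial upper bound on $\langle H\rangle$.
3. With a different normalization and objective, the same finite programs give upper bounds that converge to $E_0$.

Section 2 reviews the constraints. Sections 3, 4 and 5 prove the three statements in order, and Section 6 discusses what remains open. The appendix solves the moment problem that arises in the limit of large bases.

## 2 Review of the radial bootstrap

We work in the $l=0$ sector, with $2M=1$ and the range of the potential set to one. Thus $H=p^2+V$ on the half-line, with $\psi(0)=0$. We treat both potentials at once by writing

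$$
V=-g\,r^{\gamma-1}w,\qquad w=e^{-S(r)},\qquad S(r)=\frac{r^{\gamma+1}}{\gamma+1},
\tag{2.1}
$$

where $\gamma=0$ is the Yukawa case and $\gamma=1$ the Gaussian.

Throughout, $g>0$ is any coupling for which $E_0<0$. The ground state $\psi_0$ is then non-degenerate and positive, and $\psi_0$ and $\psi_0'$ decay exponentially. The ratio $\psi_0/r$ is smooth and positive up to $r=0$.

### 2.1 Variables and anomalies

The bootstrap is not given the formula for $w$. It treats $r$ and $w$ as independent commuting symbols, and a prime denotes the derivation

$$
r'=1,\qquad w'=-r^\gamma w,\qquad\text{so that}\quad V'=g\big(r^{2\gamma-1}+(1-\gamma)r^{-2}\big)w.
\tag{2.2}
$$

Put $\chi=\psi/r$. The unknowns are a number $A$ and a real linear functional $\langle\cdot\rangle$ on quadratic forms in $(\chi,\psi')$ with coefficients in $\mathbb R[r,w]$. In a true bound state, $\langle q\rangle=\int_0^\infty q\,dr$ and $A=\psi'(0)^2$.

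For $f,a,b\in\mathbb R[r,w]$, the constraints are

$$
\big\langle 2(f/r)\psi\psi'+(f/r)'\psi^2\big\rangle=0,
\tag{2.3}
$$

$$
\big\langle 2f'\psi'^2-(\tfrac12f'''+fV')\psi^2\big\rangle+f(0,1)\,A=0,
\tag{2.4}
$$

$$
\big\langle m\,(a\chi+b\psi')^2\big\rangle\ge0,\qquad m\in\{1,r,w,rw\}.
\tag{2.5}
$$

Here $f(0,1)$ is the value of $f$ at $r=0$, $w=1$.

Equation (2.3) is integration by parts, the reversal constraint of [5]. Equation (2.4) is the equation of motion for $fp+pf$. It holds because, for a solution of energy $E$, its integrand is the derivative of

$$
f\psi'^2-f(V-E)\psi^2+f'\psi\psi'-\tfrac12f''\psi^2.
\tag{2.6}
$$

The four multipliers in (2.5) correspond to the four families of bases in [5], which carry factors $1$, $\sqrt r$, $\sqrt{-V}$ and $\sqrt{-rV}$.

The *level-$N$ program* imposes (2.3)–(2.5) for $f,a,b$ of degree at most $N$. Its lower bound is

$$
E_<^{(N)}=\inf\big\{\langle\psi'^2+V\psi^2\rangle:\ \langle\psi^2\rangle=1\big\}\le E_0.
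\tag{2.7}
$$

The anomaly is indispensable. Suppose (2.4) is imposed only for $f$ divisible by $r$. For any large $c$, set $w=ce^{-S}$ and take the ground state at coupling $cg$. All remaining constraints hold, and the energy tends to $-\infty$ with $c$. This is the ambiguity of [11].

### 2.2 Higher operators and ground-state positivity

For upper bounds we allow many more constraints. Let $\mathcal R=\mathbb R[r,r^{-1},w]$ and adjoin a symbol $E$, with $E'=0$ and $\psi''=(V-E)\psi$. Any real differential operator over $\mathcal R$, applied to $\psi$, then reduces to a linear form $\ell=a\psi+b\psi'$ with $a,b\in\mathcal R[E]$.

Let $\varphi_E$ solve the Schrödinger equation with $\varphi_E(0)=0$ and $\varphi_E'(0)=1$. Its Taylor coefficients are polynomials in $E$. Substituting $\psi=\varphi_E$ and $w=e^{-S}$ turns a quadratic form $q$ over $\mathcal R[E]$ into a Laurent series in $r$. We call $q$ *regular* if this series has no pole, and write $q(0)\in\mathbb R[E]$ for its constant term.

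The unknowns are now a functional $\langle\cdot\rangle$ on regular forms and a functional $\mathsf A$ on $\mathbb R[E]$. In the ground state, $\mathsf A(P)=P(E_0)\psi_0'(0)^2$. The constraints are:

* **(L)** $\langle q'\rangle+\mathsf A(q(0))=0$ for regular $q$.
* **(M)** $\langle m\ell^2\rangle\ge0$ whenever $m\ell^2$ is regular. Here $m$ is any non-zero element of $\mathcal R$ that is non-negative on $r>0$ when $w=e^{-S}$.
* **(G)** $\langle G_m(\ell)\rangle\ge0$, where $G_m(\ell)=\big((\sqrt m\,\ell)'\big)^2+(V-E)m\ell^2$. Here $m\in\{1,r,w,rw\}$, and $\ell=O(r)$ on $\varphi_E$.
* **(A)** $\mathsf A(sP^2)\ge0$ for $P\in\mathbb R[E]$, where $s=1$ or $s=-E(E-E_{\min})$.

In (A), $E_{\min}$ is any known number below $E_0$, such as $-g^2/4$ for the Yukawa potential or $-g$ for the Gaussian.

A *finite program* consists of finitely many instances of (L) and finitely many matrix inequalities. Each matrix inequality imposes (M), (G) or (A) for one multiplier, on a finite-dimensional space of forms $\ell$ or polynomials $P$.

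Every reversal constraint and equation of motion among finite expectation values, with its anomalies, is an instance of (L). In particular, (L) gives (2.3) and (2.4) with $A=\mathsf A(1)$, as well as $\langle E\psi^2\rangle=\langle\psi'^2+V\psi^2\rangle$. Condition (G) is $\langle O^\dagger[H,O]\rangle\ge0$ for $O\psi=\sqrt m\,\ell$. Complex operators add nothing, since for real $\psi$ their real and imaginary parts contribute separately. Hence any program of the type used in [5], with finite matrix entries, is a relaxation of a finite program in this sense.

## 3 Lower bounds

**Theorem 1.** *For the Yukawa and Gaussian potentials, $E_<^{(N)}\to E_0$ as $N\to\infty$.*

The same is then true of any valid hierarchy that eventually includes each of the constraints (2.3)–(2.5).

As in [9], we derive uniform moment estimates and take a limit. Here, however, moments such as $\langle r^k\psi^2\rangle$ are not controlled. We estimate only moments with enough powers of $w$, and we measure them against the anomaly.

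### 3.1 Moment estimates

Each inequality below uses finitely many constraints, so it holds at all sufficiently high levels. The letter $C$ denotes constants depending only on $g$.

Let $D_n=\psi'-\frac n2r^\gamma\psi$, and define the non-negative quantities

$$
X_{k,n}=\langle r^kw^n\psi^2\rangle,\qquad T_{k,n}=\langle r^kw^n\psi'^2\rangle,\qquad K_{k,n}=\langle r^kw^nD_n^2\rangle.
$$

By (2.5), $X$ and $T$ are convex in $k$ and log-convex in $n$. Taking $f=1$ in (2.4) gives $A=\langle V'\psi^2\rangle\ge0$. Taking $f=w^n$ in (2.3) gives $2\langle w^n\chi D_n\rangle=X_{-2,n}$. Cauchy–Schwarz then yields Hardy's inequality,

$$
X_{-2,n}\le4K_{0,n}\qquad(n\ge0).
\tag{3.1}
$$

**Lemma 2.** *For $k\ge0$ and $n\ge k/2+4$,*

$$
\langle r^kw^n(\chi^2+\psi'^2)\rangle\le C^{k+n}(n!)^2(k+n)^k\,A.
\tag{3.2}
$$

*Proof.* Take $f=F(r)w^n$ in (2.4), with $n\ge1$, and put $J=nr^\gamma F-F'$, so that $f'=-Jw^n$. Eliminating $\psi\psi'$ with (2.3) gives

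$$
2\langle Jw^nD_n^2\rangle+\langle FV'w^n\psi^2\rangle=F(0)A+\tfrac12\langle(J''+\gamma nJ)w^n\psi^2\rangle.
\tag{3.3}
$$

Call $k\ge0$ *admissible* if $\gamma=0$ or $k$ is odd. For such $k$, the function

$$
F=e^{nS(r)}\int_r^\infty t^ke^{-nS(t)}\,dt
$$

is a polynomial with non-negative coefficients. It has $F(0)\le k!$ and $J=r^k$. Therefore

$$
2K_{k,n}\le k!\,A+\tfrac12k(k-1)X_{k-2,n}+\tfrac12\gamma nX_{k,n}.
\tag{3.4}
$$

To bound $X$ by $K$, note that $D_{n-1}D_{n+1}=D_n^2-\frac14r^{2\gamma}\psi^2$. Positivity of $\langle r^kw^{n-1}(nD_{n-1}+wD_{n+1}/n)^2\rangle$ then reads

$$
X_{k+2\gamma,n}\le2n^2K_{k,n-1}+4K_{k,n}+2n^{-2}K_{k,n+1}.
\tag{3.5}
$$

The Gaussian case also needs a starting estimate. There $gX_{1,1}=A$, and (3.3) with $F=1$ gives $gX_{1,n+1}\le A+\frac12n^2X_{1,n}$. With $C_2=\max(1,2/g)$, it follows that

$$
X_{1,n}\le C_2^n(n!)^2A\qquad(\gamma=1,\ n\ge1).
\tag{3.6}
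$$

Set $C_1=\sqrt{7C_2}$. We claim that for admissible $k$ and $n\ge\lfloor k/2\rfloor+1$,

$$
K_{k,n}\le B_{k,n}:=C_1^{k+1}C_2^n(n!)^2(k+n)^{k+1}A.
$$

If this holds for a given $k$, then (3.5) gives

$$
X_{k+2\gamma,n}\le14\,C_1^{k+1}C_2^{n+1}(n!)^2(k+n+1)^{k+1}A\qquad(n\ge\lfloor k/2\rfloor+2).
\tag{3.7}
$$

Now induct on $k$. Every $X$ that appears in (3.4) with a non-zero coefficient is covered either by (3.6) or by (3.7) for a smaller index. In each case it is at most $14C_2C_1^{-2}(k+n)^{-2}B_{k,n}$. The coefficients sum to at most $\frac12(k+n)^2$, and $k!A\le B_{k,n}$. Hence $2K_{k,n}\le2B_{k,n}$, which proves the claim.

For admissible $k$, we now bound $T$ by

$$
T_{k,n}\le2K_{k,n}+\tfrac12n^2X_{k+2\gamma,n}.
$$

In the Gaussian case, convexity supplies $X$ and $T$ for even $k\ge2$, and (2.4) with $f=rw^n$ gives

$$
2T_{0,n}\le2nT_{2,n}+3n^2X_{2,n}+gX_{2,n+1}.
$$

In both cases $K_{0,n}\le2T_{0,n}+\frac12n^2X_{2\gamma,n}$. So (3.1) bounds $X_{-2,n}$, and convexity bounds the remaining $X_{k,n}$. These steps are available for $n\ge k/2+4$. They cost only fixed powers of $k+n$, which are absorbed into $C^{k+n}$. ∎

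The mechanism is easiest to see for the Yukawa potential. There (3.3) with $F=1$ gives $\langle w^nV'\psi^2\rangle\le A$ for all $n$. This rules out weight at $w>1$, although that inequality was never imposed.

### 3.2 The limit of large bases

Call the moments of $\chi^2$, $\chi\psi'$ and $\psi'^2$ against $r^kw^n$ *local* if $n\ge k/2+4$. Let $\Omega=\{(r,w):r\ge0,\ w>0\}$. Functions in $C_c^\infty(\Omega)$ need not vanish at $r=0$.

Consider feasible points at levels $N\to\infty$ with $A$ bounded. By Lemma 2, we may pass to a subsequence along which $A$ and all local moments converge.

**Proposition 3.** *There is then a positive semidefinite $2\times2$ matrix of Radon measures on $\Omega$, indexed by $(\chi,\psi')$, with the following properties. We write $\int q$ for the integral of a quadratic form against it.*

*(i) Let $\ell$ be a constant linear combination of $\chi$ and $\psi'$. Suppose $\langle r^kw^n\ell^2\rangle$ converges for all $n\ge n_1$. Then $\int r^kw^n\ell^2$ equals the limit for $n>n_1$, and is at most the limit for $n=n_1$.*

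*(ii) Let $\Lambda(f)=\int q_f+\alpha f(0,1)$, where the coefficients of $q_f$ are obtained from $f$ by fixed differential operators with polynomial coefficients. If $\Lambda(r^kw^n)=0$ whenever $n-k$ exceeds some constant, then $\Lambda(f)=0$ for all $f\in C_c^\infty(\Omega)$.*

The proof is in the appendix. In particular, the limit satisfies (2.3) and (2.4) for all $f\in C_c^\infty(\Omega)$, with the prime read as $\partial_r-r^\gamma w\,\partial_w$.

The flow of this vector field conserves

$$
c=we^{S(r)},
$$

and the physical potential is the curve $c=1$. We will follow the measure along the flow, as in the theory of occupation measures [12].

### 3.3 Proof of Theorem 1

The sequence $E_<^{(N)}$ is non-decreasing. If its limit is below $E_0$, then for some $\epsilon>0$ there are feasible points at every level with $\langle\psi^2\rangle=1$ and energy at most $E_0-\epsilon$.

*The anomaly is bounded.* Put $T=\langle\psi'^2\rangle$ and $Y=\langle w^2(\chi^2+\psi^2)\rangle$. Log-convexity between $n=0$ and $n=6$, together with (3.1) and (3.2), gives

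$$
Y\le C(1+T)^{2/3}A^{1/3}.
$$

For the Yukawa potential, $A=g\langle w\chi(\chi+\psi)\rangle$. For the Gaussian, (2.3) gives $A=2g\langle w\psi\psi'\rangle$. In either case, Cauchy–Schwarz yields

$$
A^2\le CY(1+T),\qquad -\langle V\psi^2\rangle\le gY^{1/2}.
$$

Hence $A$ and $Y$ are at most $C(1+T)$. Since the energy is negative, $T\le gY^{1/2}\le C(1+T)^{1/2}$. Thus $T$ and $A$ are bounded.

By log-convexity, the moments of $\psi^2$, $\psi'^2$ and $r\chi^2$ against $w^n$ are now bounded for every $n\ge0$. Pass to a subsequence on which these converge, together with $A$ and the local moments. Proposition 3(i), with $n_1=0$, gives

$$
\int\psi^2\le1,\qquad\int\psi'^2\le\lim T,\qquad\int V\psi^2=\lim\langle V\psi^2\rangle.
\tag{3.8}
$$

*The coupling is correct.* Fix $\theta\in C_c^\infty[0,\infty)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. Let $h\in C_c^\infty(0,\infty)$ be non-negative with $h(1)=0$, and take $f=h(c)\theta(r/R)$ in (2.4).

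The anomaly term vanishes. Since $c'=0$, the derivatives $f'$ and $f'''$ are $O(1/R)$, and by (3.8) they are integrated against finite measures. Letting $R\to\infty$ and using Fatou's lemma, we obtain

$$
\int h(c)\,V'\psi^2=0.
$$

Now $V'>0$ for $r>0$, and the measure $\psi^2=r^2\chi^2$ has no mass at $r=0$. So $\psi^2$ is concentrated on $c=1$.

*The energy is at least $E_0$.* We use the classical ground-state factorization. The function $W=\psi_0'/\psi_0$ is bounded at infinity, and $rW$ is smooth at the origin. On $c=1$ it satisfies $W'+W^2=V-E_0$.

Take $\eta=h(c)\theta(r/R)$, now with $0\le h\le1$ and $h(1)=1$. Equation (2.3) with $f=r\eta W$ gives

$$
0\le\int\eta(\psi'-W\psi)^2=\int\eta\psi'^2+\int\eta(V-E_0)\psi^2+O(1/R).
$$

Let $R\to\infty$. By (3.8), the limiting energy is at least $E_0\int\psi^2$. This is at least $E_0$, because $E_0<0$ and $\int\psi^2\le1$. We have contradicted the choice of the sequence. ∎

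## 4 Upper bounds

**Theorem 4.** *For the Yukawa and Gaussian potentials, every finite program satisfies*

$$
\sup\big\{\langle E\psi^2\rangle:\ \langle\psi^2\rangle=1\big\}\ge0.
$$

We will construct very extended states that violate the constraints only slightly. To turn them into exactly feasible points, we need a point at which the matrix inequalities are strict.

### 4.1 Strict feasibility

We first show that $\psi_0$ obeys no accidental algebraic relations. The argument is an elementary instance of the pole analysis used in [13]. Note that $r$ and $e^{-S(r)}$ are algebraically independent functions.

**Lemma 5.** *(a) If $a\psi_0+b\psi_0'=0$ with $a,b\in\mathbb R(\sqrt r,\sqrt w)$, then $a=b=0$.*

*(b) At any fixed real $E$, a quadratic form $q$ over $\mathcal R$ with $q'=0$ is zero.*

*Proof.* (a) Otherwise $W=\psi_0'/\psi_0$ lies in this field. Expand it in descending powers of $\sqrt w$, with leading term $W_0w^\nu$ and $W_0\in\mathbb R(\sqrt r)$. The derivation does not raise the degree in $w$. So $W'+W^2=V-E_0$ forces $\nu=\frac12$ and $W_0^2=-gr^{\gamma-1}$. This is impossible for real $W_0$.

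(b) Write $q=q_1\psi^2+2q_2\psi\psi'+q_3\psi'^2$. Then $q'=0$ means

$$
q_2=-\tfrac12q_3',\qquad q_1=\tfrac12q_3''-(V-E)q_3,\qquad\tfrac12q_3'''=V'q_3+2(V-E)q_3'.
$$

Suppose $q_3\ne0$, with leading term $t=a(r)w^n$ in $w$, where $n\ge0$. The terms of degree $n+1$ in the last equation give $(Vt^2)'=0$. Then $a^2r^{\gamma-1}w^{2n+1}$ is constant, which is impossible. ∎

Fix a finite program. Regard $(\langle\cdot\rangle,\mathsf A)$ as a single functional $\omega$ on pairs $(q,P)$. Let $\mathcal W$ be a finite-dimensional space of pairs containing everything that appears in the program, including $\psi^2$ and $E\psi^2$. Let $\mathcal Z\subset\mathcal W$ consist of all pairs in $\mathcal W$ of the form $(q',q(0))$ with $q$ regular. We may strengthen the program by requiring $\omega$ to vanish on all of $\mathcal Z$.

Some rows of the matrices then vanish identically. For $P\in\mathbb R[E]$, the bilinear form associated with $G_1$ satisfies

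$$
G_1(\ell,P\psi)=(P\ell\psi')',\qquad(P\ell\psi')(0)=0.
\tag{4.1}
$$

We therefore restrict each $G_1$ matrix to a complement of the forms lying in $\mathbb R[E]\psi$. This does not change the feasible set.

**Lemma 6.** *There is a functional $\omega_*$ vanishing on $\mathcal Z$ for which all the matrices are positive definite.*

*Proof.* If not, we can separate the linear space of attainable matrices from the positive definite cone, as in facial reduction [14]. This produces a regular $q$ and an identity

$$
\sum_im_i\ell_i^2+\sum_jG_{m_j}(\lambda_j)=q',\qquad\sum_ks_kP_k^2=q(0),
\tag{4.2}
$$

with at least one term on the left. All the $\ell_i$, $\lambda_j$ and $P_k$ are non-zero, and $\lambda_j\notin\mathbb R[E]\psi$ when $m_j=1$.

Among all such identities, whether or not they lie in $\mathcal W$, choose one that minimizes the sum of the degrees in $E$ of the $\ell_i,\lambda_j,P_k$. Evaluate it at $E=E_0$ on $\psi_0=\varphi_{E_0}$, and integrate:

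$$
\sum_i\int_0^\infty m_i\ell_i^2\,dr+\sum_j\int_0^\infty G_{m_j}(\lambda_j)\,dr+\sum_ks_k(E_0)P_k(E_0)^2=0.
$$

Every term is non-negative, so every term vanishes. Thus $P_k(E_0)=0$, and by Lemma 5(a) the coefficients of each $\ell_i$ vanish at $E_0$.

Since the ground state is non-degenerate, $\sqrt{m_j}\,\lambda_j$ evaluates to $\alpha_j\psi_0$ for some constant $\alpha_j$. Lemma 5(a) shows that $\lambda_j|_{E_0}=\alpha_jm_j^{-1/2}\psi$ as a form. If $m_j\ne1$, then $\sqrt{m_j}\notin\mathbb R(r,w)$, so $\alpha_j=0$. If $m_j=1$, we replace $\lambda_j$ by $\lambda_j-\alpha_j\psi$. By (4.1), this changes $q$ but not $q(0)$.

Now every $\ell_i$, $\lambda_j$ and $P_k$ is divisible by $E-E_0$, so $q'$ is divisible by $(E-E_0)^2$. Two applications of Lemma 5(b) show that $q$ is as well. Division by $E-E_0$ preserves orders of vanishing at $r=0$. Dividing (4.2) by $(E-E_0)^2$ therefore gives an identity of the same kind and smaller degree, a contradiction. ∎

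### 4.2 Proof of Theorem 4

For $0<\kappa\le1$, let $j_\kappa=e^{-\kappa r}y_\kappa$ be the decaying solution at $E=-\kappa^2$. On $r\ge1$ it is determined by

$$
y_\kappa(r)=1+\int_r^\infty\frac{1-e^{-2\kappa(t-r)}}{2\kappa}\,V(t)\,y_\kappa(t)\,dt.
$$

The kernel is at most $t-r$, and $V$ decays at least exponentially. Iteration shows that $y_\kappa$ and $y_\kappa'$ are bounded and that $y_\kappa\to1$ at infinity, all uniformly in $\kappa$.

Define

$$
\omega_\kappa(q,P)=2\kappa\int_1^\infty q\big|_{\psi=j_\kappa,\ E=-\kappa^2}\,dr.
$$

As $\kappa\to0$, its value on $\psi^2$ tends to $1$ and its value on $E\psi^2$ tends to $0$. It satisfies the constraints up to errors of order $\kappa$:

* Conditions (M) and (A) hold exactly.
* On a pair $(q',q(0))$, its value is $-2\kappa\,q|_{r=1}=O(\kappa)$.
* Pointwise, $G_m(\ell)\ge Vm\ell^2$. The integral of $|V|m\ell^2$ is bounded uniformly in $\kappa$, since $\ell$ grows at most polynomially. So each (G) matrix is bounded below by $-O(\kappa)$.

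Since $\mathcal W$ is finite-dimensional, there is a functional $\delta_\kappa=O(\kappa)$ such that $\omega_\kappa+\delta_\kappa$ vanishes on $\mathcal Z$. All its matrices are bounded below by $-O(\kappa)$.

By Lemma 6, for a large enough fixed $t$, the functional

$$
\omega_\kappa+\delta_\kappa+t\kappa\,\omega_*
$$

is feasible for all small $\kappa$. Its norm tends to $1$ and its energy tends to $0$. Rescaling it to unit norm proves the theorem. ∎

## 5 Normalization at the origin

The points just constructed have norm of order one but anomalies of order $\kappa$. This suggests normalizing the anomaly instead. Define

$$
E_>=\sup\big\{\mathsf A(E):\ \mathsf A(1)=1\big\},
\tag{5.1}
$$

leaving $\langle\psi^2\rangle$ free. By (L), $\mathsf A(P)=\langle P(E)V'\psi^2\rangle$. In operator language, (5.1) maximizes $\langle V'H\rangle$ subject to $\langle V'\rangle=1$. It is a single semidefinite program. The rescaled ground state is feasible, so $E_>\ge E_0$.

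**Theorem 7.** *Take an increasing sequence of finite programs that eventually includes every instance of (L), of (A), of (M) with $m\in\{1,r,w,rw\}$, and of (G) with $m=1$. Then its bounds $E_>^{(N)}$ converge to $E_0$.*

*Proof.* Suppose instead that every program has a feasible point with $\mathsf A(1)=1$ and $\mathsf A(E)\ge E_0+\epsilon$.

*Selecting one energy.* By (A), each moment of $\mathsf A$ is eventually bounded. Along a subsequence, these moments converge to those of a probability measure $\sigma$ on $[E_{\min},0]$. Its support contains a point $e\ge E_0+\epsilon$. Choose polynomials $P_j$ with

$$
\int P_j^2\,d\sigma=1,\qquad\int(E-e)^2P_j^2\,d\sigma\to0.
$$

Set $\langle q\rangle_j=\langle P_j^2q\rangle$, evaluated in program $N_j$. If $N_j$ grows fast enough, then $\langle\cdot\rangle_j$ satisfies (2.3)–(2.5) at level $j$, with anomaly tending to $1$. Likewise $\langle(E-e)^2\,\cdot\,\rangle_j$ satisfies them, with anomaly tending to $0$. We can also arrange that any given instance of the listed constraints eventually holds for $\langle\cdot\rangle_j$.

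By Lemma 2 and Cauchy–Schwarz, $\langle(E-e)^2q\rangle_j$ and $\langle(E-e)q\rangle_j$ tend to zero for every local $q$. So $E$ may be replaced by $e$ in the limit.

Apply Proposition 3 to $\langle\cdot\rangle_j$. Condition (L) becomes

$$
\int q'=-q_3(0,1),\qquad q=q_1\psi^2+2q_2\psi\psi'+q_3\psi'^2,\quad q_i\in C_c^\infty(\Omega),
\tag{5.2}
$$

where $q'$ is computed at $E=e$.

*Identifying the measure.* On the curve labelled by $c$, the potential has coupling $cg$. Let $\phi_c$ be the solution there at energy $e$ with $\phi_c(0)=0$ and $\phi_c'(0)=1$. Let $\vartheta_c$ be a second solution, smooth in $c$, with $\vartheta_c\phi_c'-\vartheta_c'\phi_c=1$. Then $\vartheta_c(0)=1$.

On $r>0$, define the linear forms

$$
z_1=\vartheta_c\psi'-\vartheta_c'\psi,\qquad z_2=\phi_c'\psi-\phi_c\psi'.
$$

They satisfy $z_1'=z_2'=0$ and $\psi=z_1\phi_c+z_2\vartheta_c$. Testing (5.2) with $fz_iz_k$, for $f$ supported in $r>0$, shows that the measure $z_iz_k$ has the product form $dr\,a_{ik}(dc)$.

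The measure $\chi^2=\psi^2/r^2$ is locally finite up to $r=0$, while $\vartheta_c(0)=1$. This forces $a_{22}=0$, and then $a_{12}=0$ by positivity.

Next test with $h(c)\theta(r/\delta)\,r\psi'^2$ and let $\delta\to0$. This shows that $\psi'^2$ has no mass at $r=0$, and hence neither does $\chi\psi'$.

Finally, testing with $h(c)\theta(r)\psi'^2$ gives $\int h\,da_{11}=h(1)$. So $a_{11}$ is the unit mass at $c=1$. On $r>0$, the limit is therefore ordinary integration against $\varphi=\varphi_e$, the true regular solution at energy $e$.

*Applying ground-state positivity.* Fix $n$ large. Let $\ell=a\psi+b\psi'$ with $a,b\in rw^n\mathbb R[w]$. Then $G_1(\ell)$ is local and at most quadratic in $E$, and its $\chi^2$ coefficient vanishes at $r=0$. In the limit, (G) states that $u=a\varphi+b\varphi'$ obeys

$$
\int_0^\infty\big(u'^2+(V-e)u^2\big)\,dr\ge0.
\tag{5.3}
$$

Any $u_0\in C_c^\infty(0,\infty)$ can be written as $a_0\varphi+b_0\varphi'$, with

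$$
(a_0,b_0)=\frac{u_0}{\varphi^2+\varphi'^2}\,(\varphi,\varphi').
$$

As functions of $w=e^{-S(r)}$, both $a_0/(rw^n)$ and $b_0/(rw^n)$ are smooth and compactly supported in $(0,1)$. Approximate them by polynomials in $C^1[0,1]$. For large $n$, the factor $w^n$ dominates the at most exponential growth of $\varphi$ and its derivatives. The corresponding functions $u$ therefore converge to $u_0$ in $H_0^1$.

Thus (5.3) holds for every $u_0$. This means $e\le E_0$, a contradiction. ∎

## 6 Discussion

For the Yukawa and Gaussian potentials we have obtained rigorous intervals

$$
E_<^{(N)}\le E_0\le E_>^{(N)}
$$

whose widths tend to zero. The lower bounds need only the constraints already present in [5]. The ambiguity of [11] is removed by the anomaly, which supplies the initial condition missing from $w'=-r^\gamma w$. The absence of upper bounds in [5] was not caused by small bases. It comes from weight escaping to infinity at threshold, and it disappears when the state is normalized at the origin.

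Some limitations should be noted. The proofs use compactness and give no rate, although the width of the interval certifies the error at each level. We have not solved these programs numerically, so we do not know how large a basis (5.1) needs in practice. The argument for the lower bound uses $V'>0$, and does not cover wells with a repulsive core or a centrifugal barrier. We have not treated the Cornell or conformal examples of [5].

## Appendix: The limiting moment problem

We prove Proposition 3, using two classical results.

* **Stieltjes–Carleman** [15]. A sequence $(m_n)$ whose Hankel matrices $(m_{i+j})$ and $(m_{i+j+1})$ are positive semidefinite is the moment sequence of a measure on $[0,\infty)$. The measure is unique if $\sum_nm_n^{-1/2n}=\infty$.
* **Eskin–Nussbaum** [16]; see also [17]. Let $L$ be a functional on $\mathbb R[\xi,\zeta]$ that is non-negative on squares. If $\sum_nL(\zeta^{2n})^{-1/2n}=\infty$, then $L$ is represented by a positive measure on $\mathbb R^2$. No condition on the moments of $\xi$ is required.

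**Existence.** Fix $\ell=\alpha\chi+\beta\psi'$ with $\alpha,\beta$ constant. Define

$$
L(\xi^{2a}\zeta^{2b})=\lim\big\langle w^4(rw)^aw^b\ell^2\big\rangle,
$$

and let $L$ vanish on all other monomials.

Split a polynomial into its four parity components in $(\xi,\zeta)$. Then $L$ of its square is a sum of four instances of (2.5), so it is non-negative. By (3.2), $L(\zeta^{2n})\le C_0^{n+1}(n!)^2$ for some $C_0$. Hence $L$ has a representing measure.

Restrict this measure to $\zeta\ne0$, push it forward by $w=\zeta^2$ and $r=\xi^2/\zeta^2$, and divide by $w^4$. The result is a Radon measure $\mu_\ell$ on $\Omega$ with

$$
\int r^kw^n\,d\mu_\ell=\lim\langle r^kw^n\ell^2\rangle\qquad(n\ge k+5).
$$

**Property (i).** Fix $k$, and let $m_n$ be the limit of $\langle r^kw^n\ell^2\rangle$ for $n\ge n_1$. By (2.5), $m_n=\int w^{n-n_1}d\nu$ for some measure $\nu$ on $[0,\infty)$.

For large $n_2$, the measure $w^{n_2-n_1}\nu$ and the $w$-marginal of $r^kw^{n_2}\mu_\ell$ have the same moments. These satisfy Carleman's condition by (3.2), so the two measures coincide. Thus the restriction of $\nu$ to $w>0$ is the marginal of $r^kw^{n_1}\mu_\ell$. Any mass of $\nu$ at $w=0$ affects only $m_{n_1}$. This proves (i) for $\mu_\ell$.

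**Tails.** For fixed $k$, the moments in $w$ grow at most like $C_0^n(2n)!$. So for some $\tau>0$, the function $r^kw^ne^{\tau\sqrt w}$ is $\mu_\ell$-integrable for all $n\ge k+5$.

Now apply (i) with $n_1=\lceil k/2\rceil+4$. On any strip $\delta\le w\le1/\delta$, the bound (3.2) gives

$$
\int r^k\,d\mu_\ell\le C_\delta^{k+1}(2k)!.
$$

So $e^{\tau\sqrt r}$ is integrable on that strip for some $\tau>0$.

**Property (ii).** We prove it for any $\Lambda$ built from finitely many of the $\mu_\ell$ and the point mass at $(0,1)$. We use the standard cosine-transform argument for quasi-analyticity. For $x\ge0$ and complex $t$,

$$
|\partial_x^j\cos(t\sqrt x)|\le C_j|t|^{2j}e^{|\operatorname{Im}t|\sqrt x}.
$$

Fix $k$ and a large $n$. By the first tail bound, $\Lambda\big(r^kw^n\cos(t\sqrt w)\big)$ is analytic in $t$ in a strip about the real axis. Its Taylor coefficients at $t=0$ vanish by hypothesis, so it vanishes identically.

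Every function in $C_c^\infty[0,\infty)$ is a superposition of the functions $\cos(t\sqrt x)$, with a rapidly decreasing weight in $t$. Hence $\Lambda(r^kF(w))=0$ for all $k$ and all $F\in C_c^\infty(0,\infty)$.

Now fix $F$ and repeat the argument with $F(w)\cos(t\sqrt r)$, using the second tail bound. This gives $\Lambda(h(r)F(w))=0$ for all $h\in C_c^\infty[0,\infty)$. Such products span a dense subspace of $C_c^\infty(\Omega)$, which proves (ii).

**The matrix of measures.** Applying (ii) without derivatives shows that

$$
\mu_{\alpha\chi+\beta\psi'}=\alpha^2\mu_\chi+\beta^2\mu_{\psi'}+\alpha\beta\,(\mu_{\chi+\psi'}-\mu_\chi-\mu_{\psi'}).
$$

The left side is a positive measure for all $\alpha$ and $\beta$. The measures on the right therefore form the required positive semidefinite matrix. ∎
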